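\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\bt}{\bar\tau}
\newcommand{\bg}{\bar\gamma}
\newcommand{\case}[1]{\bigskip\noindent{\bf\emph{#1}}\medskip\par\noindent}

\title{Stringy Schr\"odinger spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complete bosonic spectrum of ten-dimensional type IIB supergravity, at nonzero null momentum, around the two-parameter family of three-dimensional Schr\"odinger vacua of Detournay and Guica. Their consistent truncation gives six conformal weights. We obtain the weights of all Kaluza-Klein modes from one explicit Hermitian operator, which for modes constant on the torus splits into matrices of size at most eight.

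It follows that every vacuum in the family other than $AdS_3\times S^3$ has travelling waves, that is, modes of complex weight. This includes the dipole background, whose truncated spectrum has none. We find exactly which vacua have such modes at arbitrarily small and at arbitrarily large momentum. We also show that the general warped black strings, which were left out of the truncation, fit inside it after a constant shift of the dilaton.
\end{abstract}

\section{Introduction}

Three-dimensional Schr\"odinger spacetimes are among the simplest models for the holography of extremal black holes. They are dual to deformations of a two-dimensional CFT by a $(1,2)$ operator \cite{nr,KP,BvR}, and their finite-temperature versions appear in string theory realizations of Kerr/CFT \cite{ESG,SS,BGS}. The conformal weights in these backgrounds depend on the momentum $\kappa$ along a null direction. When a weight becomes complex, the corresponding mode oscillates near the boundary and can carry flux through it. Such modes are called travelling waves.

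Detournay and Guica \cite{DG} constructed a family of Schr\"odinger vacua of type IIB supergravity, labelled by $\lambda_1$ and $\lambda_2$, together with their warped black strings and consistent truncations to three dimensions. The largest truncation has six propagating modes, whose weights obey a sextic equation obtained by computer algebra. Numerically, they found travelling waves for roughly $-5<\lambda_2/\lambda_1<6$, but none for the dipole background $\lambda_1=\lambda_2$.

Little is known beyond the truncation. The spectrum of the undeformed vacuum was computed in \cite{DKSS}. On the line $\lambda_2=0$ there is a worldsheet description, from which Azeyanagi, Hofman, Song and Strominger derived an exact on-shell condition \cite{AHSS}. Recently, Maurelli et al.\ \cite{MNOSST} formulated an energy criterion for warped $AdS_3$ backgrounds and found it to be satisfied by the scalar fluctuations in a three-dimensional gauged supergravity. To our knowledge the ten-dimensional spectrum has not been computed for any vacuum with $\lambda_1\lambda_2\neq0$.

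Our main result is this spectrum, for all $\lambda_1,\lambda_2$, all $\kappa\neq0$ and all bosonic fields. It is given by equations \eqref{master}, \eqref{Mfull} and \eqref{Mblock} below, and the sextic of \cite{DG} is the characteristic polynomial of one of its blocks. It has three consequences:
\begin{itemize}
\item[i)] Every vacuum with $(\lambda_1,\lambda_2)\neq(0,0)$ has travelling waves.
\item[ii)] Among modes constant on $T^4$, they occur at arbitrarily small $|\kappa|$ if and only if $\lambda_1^2-10\lambda_1\lambda_2+\lambda_2^2\leq0$.
\item[iii)] Among the same modes, they occur at arbitrarily large $|\kappa|$ if and only if $\lambda_1\lambda_2\leq0$.
\end{itemize}

The derivation combines two known tools. The first is light-cone gauge, in which the weights of fields in $AdS$ are eigenvalues of a mass operator \cite{Metsaev}; a related reduction for near-horizon geometries was given in \cite{DR}. The second is the description of NS-NS backgrounds in which the two indices of each field are transported with opposite torsion \cite{CSW,KMMP,HM,Lee}. In the present backgrounds the curvature term that couples the two indices drops out of the equation for the physical components, and the problem can be solved by hand.

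A secondary result concerns the black strings. Those with $\lambda_1\neq\pm\lambda_2$ were not captured by the truncations of \cite{DG}, and a short argument shows how to include them.

In section \ref{sec:spec} we state the spectrum and compare it with earlier results. Section \ref{sec:tw} is devoted to travelling waves and stability, and section \ref{sec:bs} to the black strings. The reduction of the ten-dimensional equations is carried out in the appendices.

\section{The ten-dimensional spectrum}\label{sec:spec}

\subsection{Setup and notation}

The vacua of \cite{DG} have vanishing dilaton and are supported by a Ramond-Ramond three-form. Since S-duality is a symmetry of the field equations, we may regard this three-form as NS-NS flux $H$ without changing the spectrum. We set the $AdS$ radius to one and use the frame
\be
e^+=r\,du,\quad e^-=dv-(\lambda_1-\lambda_2)\sigma_3-\Big(2\lambda_1\lambda_2+\frac{\mu}{2r^2}\Big)e^+,\quad e^0=\frac{dr}{2r},\quad e^a=\frac{\sigma_a}{2},\quad e^m=dx^m .
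\ee
Here $a=1,2,3$ labels $S^3$, with $d\sigma_3=-\sigma_1\wedge\sigma_2$ and cyclic permutations, and $m=4,\dots,7$ labels $T^4$. We also use $\alpha=1,\dots,7$ and $i,k,n=0,\dots,7$. The solution reads
\be
ds^2=2e^+e^-+e^ie^i,\qquad H=-2e^{0+-}-2e^{123}+4e^+\wedge(\lambda_1e^{12}-\lambda_2e^{03}). \label{bg}
\ee
The value $\mu=0$ gives Poincar\'e coordinates and $\mu=1$ the global coordinates of \cite{BHR}. We write $\rho=1/r=e^{-2y}$.

We consider modes proportional to $e^{i\kappa v+ip_mx^m}$, with $v$ noncompact and $\kappa\neq0$, and define
\be
x_{1,2}=\kappa\lambda_{1,2},\qquad x_\pm=x_1\pm x_2,\qquad X^2=x_-^2+x_1x_2=\tfrac14(3x_-^2+x_+^2).
\ee
The vector fields on $S^3$ dual to $\sigma_a/2$ are written as $-2iL_a$, so that $\vec L$ is an angular momentum. Each of its representations, of spin $l=0,\frac12,1,\dots$, occurs $2l+1$ times, and the unbroken $SU(2)$ acts on this multiplicity.

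The transverse rotation generators $\Sigma_{ik}$ act on spinors as $-\frac i2\gamma^{ik}$. On vectors they are the matrices with entry $-i$ in position $(i,k)$ and $+i$ in position $(k,i)$. Let
\be
S_a=\tfrac12\epsilon_{abc}\Sigma_{bc},\qquad K_\alpha=\Sigma_{0\alpha},\qquad \tau_a=S_a-K_a,\qquad \tau'_a=S_a+K_a .
\ee
The triples $\vec\tau$ and $\vec\tau\,'$ commute, and on each irreducible piece each of them is either a set of Pauli matrices or zero. The vector $8_v$ contains one copy of $2_\tau\otimes2_{\tau'}$ and four singlets. The spinor $8_s$ contains two copies of $2_\tau$ and two of $2_{\tau'}$.

\subsection{The master equation}

For $\kappa\neq0$, bosonic solutions of the linearized type IIB equations, modulo gauge transformations, are in one-to-one correspondence with fields $\Psi$ valued in $(8_v\otimes8_v)\oplus(8_s\otimes8_s)$ that obey
\be
\Big[\,2i\kappa\rho\,\p_u-\mu\kappa^2\rho^2+4\rho^2\p_\rho^2+1-4\M\,\Big]\Psi=0, \label{master}
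\ee
where
\be
\boxed{\;\M=P_\alpha P_\alpha-2P_\alpha\bar K_\alpha+\bar c+x_1x_2+x_2\tau_3-x_1\bt_3-x_-\bt'_3\;} \label{Mfull}
\ee
and
\be
P_a=L_a+S_a-x_-\delta_{a3},\qquad P_m=-\tfrac12p_m .
\ee
Unbarred matrices act on the first index of $\Psi$ and barred ones on the second. On vectors $\bar c=\frac14+2\Pi_0$, where $\Pi_0$ projects onto $e^0$. On spinors $\bar c=\frac12(1+\bg^{0123})$.

This statement is proven in appendix \ref{app:ns} for the NS-NS fields and in appendix \ref{app:rr} for the Ramond-Ramond fields. No fall-off is imposed on the gauge parameters, so the pure-diffeomorphism $T$-modes of \cite{DG} are divided out and $\Psi$ describes all the propagating modes.

The operator $\M$ is Hermitian and does not involve $u$ or $\rho$. An eigenvector with eigenvalue $\beta$ behaves near the boundary as $\rho^{\frac12\pm\sqrt\beta}$. Thus the $SL(2,\mathbb R)$ weights are $\frac12\pm\sqrt\beta$, and the travelling waves are the eigenvectors with $\beta<0$.

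To label the eigenvectors, define
\be
\vec N=\vec L+\tfrac12\vec\tau\,',\qquad \vec I=\vec N+\tfrac12(\vec\tau+\vec\bt),\qquad M=I_3+\tfrac12\bt'_3 .
\ee
Since $\vec L$ and $\vec\tau\,'$ enter $\M$ only through $\vec N$, the spin $j$ of $\vec N$ is conserved. We call it the level. The $U(1)$ charge $M$ is also conserved, so at given $j$, $M$ and $p_m$ the problem is finite-dimensional.

\subsection{Modes constant on the torus}

For $p_m=0$ the operator \eqref{Mfull} splits into blocks. Each is specified by $j$ and by which of the three spins $\tau,\bt,\bt'$ are present, and absent spins are set to zero in all formulae. We have $\bar K_a=\frac12(\bt'_a-\bt_a)$, while
\be
\bar c=\tfrac14,\quad 1,\quad 0,\quad \tfrac34-\tfrac12\,\vec\bt\cdot\vec\bt\,'
\ee
when the second index carries neither spin, only $\bt$, only $\bt'$, or both.

Let $Q_a=P_a+\frac12\bt_a=I_a-x_-\delta_{a3}$. When $\bt'$ is present, the relation $\vec Q\times\vec Q=i\vec I$ gives
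\be
(\vec\bt\,'\!\cdot\vec Q)^2=\vec Q^{\,2}-\vec\bt\,'\!\cdot\vec Q-x_-\bt'_3 .
\ee
Substituting in each of the four cases, we find
\be
\boxed{\;\M=x_1x_2+x_2\tau_3-x_1\bt_3+
\begin{cases}(\vec\bt\,'\!\cdot\vec Q)^2 & \bt'\text{ present}\\[2pt] \vec Q^{\,2}+\frac14 & \bt'\text{ absent}\end{cases}\;} \label{Mblock}
\ee
At fixed $M$, a block with $q$ spins is a matrix of size at most $2^q\leq8$. When $\bt'$ is present, a useful equivalent form is
\be
\M=\vec I^{\,2}-\vec\bt\,'\!\cdot\vec I+X^2-2x_-I_3+x_2\tau_3-x_1\bt_3 . \label{Malt}
\ee

The multiplicities are easy to count. A first index that carries $\tau'$ reaches level $j$ from $l=j\pm\frac12$, which gives $2(2j+1)$ copies. One that does not has $l=j$ and gives $2j+1$ copies. Using the decompositions of $8_v$ and $8_s$, each block with $q$ spins occurs $2^{4-q}(2j+1)$ times, for $j=0,\frac12,1,\dots$. The eight blocks together contain $128(2j+1)^2$ states at level $j$.

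\subsection{Comparison with known spectra}

\case{The undeformed vacuum}
For $\lambda_i=0$, the eigenvalues of \eqref{Mblock} are $I^2$ and $(I+1)^2$ when $\bt'$ is present, with total spin $G=I+\frac12$ and $G=I-\frac12$ respectively. When it is absent they are $(I+\frac12)^2$, with $G=I$. The weights $\frac12+\sqrt\beta$ are therefore $G$, $G+2$ and $G+1$, as in the short multiplets of \cite{DKSS}.

\case{The worldsheet line}
Take $\lambda_2=0$, $p_m=0$ and an NS-NS mode. Then $(\vec L+\vec S)^2=J(J+1)$ is conserved, and
\be
\M=\nu^2+2\Pi_0-2P_a\bar K_a,\qquad \nu^2=(J+\tfrac12)^2-2x_1M+x_1^2 .
\ee
The last two terms in $\M$ have nonzero eigenvalues $1\pm2\nu$, so $\beta=\nu^2$ or $(\nu\pm1)^2$. This agrees with the on-shell condition of \cite{AHSS}, which gives $\frac12+\nu$ for the weight of the affine primary. The shifts by $\pm1$ correspond to $SL(2,\mathbb R)$ current excitations.

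\case{The general truncation}
The truncation of \cite{DG} keeps the six states with all three spins and $l=M=0$. In terms of $t=\beta-X^2-\frac94$, appendix \ref{app:sing} shows that their characteristic equation is
\be
t^2\,(t^2+2t-4X^2)\,(t^2-2t-8-4X^2)=64\,(x_1x_2x_-)^2 . \label{sextic}
\ee
Expanded in $\beta$, this reproduces every coefficient of the sextic in appendix D.2 of \cite{DG}, where $x^2\tilde\alpha^2$ stands for our $4X^2$. The comparison is an independent check of \eqref{Mblock} at general $\lambda_1,\lambda_2$.

At $\beta=0$, the left-hand side of \eqref{sextic} equals $2^{-12}(4X^2-3)^2(4X^2+5)^2(4X^2+9)^2$. When $X^2=\frac34$, the determinant of the block is therefore $-64(x_1x_2x_-)^2$. Hence the truncation contains travelling waves whenever $\lambda_1\lambda_2(\lambda_1-\lambda_2)\neq0$. They persist outside the range of $\lambda_2/\lambda_1$ found numerically in \cite{DG}.

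\section{Travelling waves}\label{sec:tw}

In sections \ref{sec:all} and \ref{sec:mom} we set $p_m=0$ and assume $(\lambda_1,\lambda_2)\neq(0,0)$. A rotation by $\pi$ about the first axis shows that the spectrum is invariant under $(\kappa,M)\to(-\kappa,-M)$. We may thus take $M>0$ and allow both signs of $\kappa$.

\subsection{Existence in all vacua}\label{sec:all}

Two sets of states in the block with three spins are enough to prove statement i).

\case{The aligned states}
At level $j$ there is a single state with $M=j+\frac32$, in which $\vec N$ and all three spins point up. From \eqref{Mblock}, its eigenvalue is
\be
\beta=(j+1-x_-)^2+x_1x_2-x_- . \label{top}
\ee
For $j=0$ this is $1-3x_-+X^2$, a quadratic polynomial in $\kappa$. It takes negative values precisely when $9x_-^2>4X^2$, that is, when
\be
(\lambda_1+\lambda_2)^2<6(\lambda_1-\lambda_2)^2 . \label{c1}
\ee
The last term in \eqref{top} is a magnetic moment coupling, of the type responsible for the Nielsen-Olesen mode \cite{NO} and its string theory analogues \cite{KK}. For $\lambda_2=0$, these complex weights are implicit in the on-shell condition of \cite{AHSS}.

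\case{The states of lowest weight}
At $j=0$ and $M=\frac12$ there are three states. In the notation $|I,I_3;\bt'_3\rangle$ they are $|0,0;\uparrow\rangle$, $|1,0;\uparrow\rangle$ and $|1,1;\downarrow\rangle$, and \eqref{Malt} becomes
\be
\M=X^2+\begin{pmatrix}0&x_+&0\\ x_+&2&-\sqrt2\\ 0&-\sqrt2&3-3x_-\end{pmatrix}. \label{three}
\ee
The first state has weight $\frac12$ at $\kappa=0$, so it starts at the Breitenlohner-Freedman bound. The determinant is
\be
\det\M=(3x_-^2-2x_+^2)+3x_-(x_+^2-2X^2)+O(\kappa^4). \label{det}
\ee
There is thus a negative eigenvalue at all sufficiently small $\kappa\neq0$ when
\be
(\lambda_1+\lambda_2)^2>\tfrac32(\lambda_1-\lambda_2)^2 . \label{c2}
\ee
Every nonzero pair $(\lambda_1,\lambda_2)$ satisfies \eqref{c1} or \eqref{c2}, which proves i). Both sets of modes have $l=\frac12$, so they lie outside the truncations of \cite{DG}.

For the S-dual dipole vacuum, $x_1=x_2=x$, the exact determinant of \eqref{three} is $x^2(x^4+x^2-8)$. This vacuum therefore has travelling waves throughout the range
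\be
0<\kappa^2\lambda_1^2<\tfrac12(\sqrt{33}-1).
\ee
The usual dipole background is related to it by a duality rotation of the six-dimensional theory \cite{DG}, and so has the same modes.

\subsection{Dependence on the momentum}\label{sec:mom}

\case{Small momentum}
Condition \eqref{c2} is the same as $\lambda_1^2-10\lambda_1\lambda_2+\lambda_2^2<0$. When this expression vanishes, \eqref{det} reduces to $-2x_-X^2+O(\kappa^4)$ with $x_-\neq0$, which is negative for small $\kappa$ of one sign. This proves one direction of ii).

For the converse, note that the eigenvalues at $\kappa=0$ are at least $\frac14$, except for those with $\bt'$ present and $I=0$, which vanish. The operator $\vec\bt\,'\!\cdot\vec Q$ differs from its value at $\kappa=0$ by an operator of norm $|x_-|$. The first three terms of \eqref{Mblock} are $O(\kappa)$ uniformly in $j$. By Weyl's inequality, only the $I=0$ eigenvalues can become negative for small $\kappa$.

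Each of them is nondegenerate at fixed block and $M$. Let $|0\rangle$ be its eigenvector and let $W=x_2\tau_3-x_1\bt_3$. Then $I_3|0\rangle=0$, and $W|0\rangle$ has $I=1$ and $I_3=0$. In such a state, the undeformed eigenvalues $1$ and $4$ have probabilities $\frac23$ and $\frac13$. Second-order perturbation theory gives
\be
\beta=X^2-\tfrac34\langle0|W^2|0\rangle+O(\kappa^3).
\ee
There are five cases, and in the last two $\langle\tau_3\bt_3\rangle$ equals $\frac13$ and $-1$ respectively:
\begin{center}
\begin{tabular}{c|ccccc}
spins besides $\bt'$ & none & $\tau$ & $\bt$ & $\tau,\bt$ & $\tau,\bt$\\
$j$ & $0$ & $\frac12$ & $\frac12$ & $1$ & $0$\\[2pt] \hline
$4\beta$ at order $\kappa^2$ & $4X^2$ & $(2x_1-x_2)^2$ & $(x_1-2x_2)^2$ & $x_-^2$ & $x_1^2-10x_1x_2+x_2^2$
\end{tabular}
\end{center}
If the last entry is positive, then $\lambda_2/\lambda_1\notin\{\frac12,1,2\}$ and all five are positive. There is then an interval around $\kappa=0$ without travelling waves, which completes the proof of ii).

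\case{Large momentum}
Suppose $\lambda_1\lambda_2\leq0$, so that $\lambda_1\neq\lambda_2$. The eigenvalue \eqref{top} is at most $(j+1-x_-)^2-x_-$. It is negative at $x_-=j+1$, so every level contains travelling waves. Moreover, for any $x_-\geq1$ we can choose $j$ with $|j+1-x_-|\leq\frac14$, so they occur at every $|\kappa|\geq|\lambda_1-\lambda_2|^{-1}$. The six-dimensional NHEK vacuum, $\lambda_1=-\lambda_2$, belongs to this class.

Suppose instead $\lambda_1\lambda_2>0$. The last term of \eqref{Mblock} is nonnegative, so
\be
\M\geq x_1x_2-|x_1|-|x_2| .
\ee
Hence there are no travelling waves for $|\kappa|\geq|\lambda_1|^{-1}+|\lambda_2|^{-1}$, and iii) follows. In the remaining range of $\kappa$, the last term of \eqref{Mblock} is at least $(j-1-|x_-|)^2$ for large $j$. Only finitely many levels are then affected.

\subsection{Consequences for stability}

Set $\rho=z^2$ and $\Psi=z^{1/2}f$. On an eigenvector of $\M$, with any $p_m$, the master equation becomes
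\be
2i\kappa\,\p_uf=\mathcal Hf,\qquad \mathcal H=-\p_z^2+\frac{4\beta-\frac14}{z^2}+\mu\kappa^2z^2 .
\ee
This is the equation of a probe scalar, studied in \cite{BHR,Moroz}, and the results for that case now apply to every bosonic mode.

Since $\beta$ is real, $\mathcal H$ has self-adjoint extensions on $L^2(0,\infty)$. For $\beta<0$ they are the zero-flux boundary conditions used in \cite{DG}. With any such choice the norm of $f$ is conserved and all frequencies are real. The absence of growing modes, found in \cite{DG} for one branch of the NHEK truncation, therefore holds for all vacua and all bosonic modes with $\kappa\neq0$.

The energy behaves differently. By the sharp Hardy inequality, $\mathcal H\geq0$ on test functions if $\beta\geq0$. If $\beta<0$, some test function gives a negative expectation value to the first two terms of $\mathcal H$. Scaling it towards $z=0$ shows that every extension is unbounded below. The energy criterion proposed in \cite{MNOSST} is precisely $\beta\geq0$. By i), \emph{no} deformed vacuum in the family satisfies it in ten dimensions.

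\section{The general black strings in three dimensions}\label{sec:bs}

We now return to the Ramond-Ramond frame and to the notation of sections 2.2 and 4.2 of \cite{DG}. The black strings depend on $\lambda_{1,2}$ and $T_\pm$, and we take $|\lambda_iT_+|<1$. They solve the six-dimensional theory with Lagrangian $R-(\p\phi)^2-\frac1{12}e^{2\phi}F^2$, and their charges are
\be
Q_m=\ell^2,\qquad Q_e=\eta\,\ell^2,\qquad \eta=\frac{1-\lambda_1^2T_+^2}{1-\lambda_2^2T_+^2}.
\ee
Their fields have the form of the reduction Ansatz of \cite{DG}, except that the Ansatz requires $Q_e=Q_m$. For this reason the solutions with $\eta\neq1$ were excluded. A reduction restricted to the $T$-modes around a given black string was later used in \cite{Guica}.

The obstruction is removed by the symmetry
\be
F\to\sqrt\eta\,F,\qquad e^{2\phi}\to e^{2\phi}/\eta
\ee
of the Lagrangian, which sends both charges to $\hat\ell^2=\sqrt\eta\,\ell^2$. The transformed solution satisfies the Ansatz with $\ell$ replaced by $\hat\ell$. To read off its three-dimensional fields, let
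\be
\Sigma_i=1+\lambda_i^2T_+^2,\qquad c_i=\frac{\Sigma_i}{1-\lambda_i^2T_+^2},\qquad \Delta=(1-\lambda_1\lambda_2T_+^2)^2+(\lambda_1-\lambda_2)^2T_+^2,
\ee
and $\theta=r\,du+T_+^2dv$. The scalars and vectors are
\be
e^{4U}=c_1c_2,\qquad e^{2V}=\frac{\Delta\,e^{2U}}{\Sigma_1\Sigma_2},\qquad e^{2\phi}=\frac{c_1}{c_2},
\ee
\be
A=-\frac{2\hat\ell(\lambda_1-\lambda_2)(1-\lambda_1\lambda_2T_+^2)}{\Delta}\,\theta,\qquad \hat A=-\frac{2\hat\ell\lambda_1}{\Sigma_1}\,\theta .
\ee
The identity $1+\tilde\lambda^2T_+^2=\Delta c_1^2c_2^2/(\Sigma_1\Sigma_2)$ of \cite{DG} shows that the Einstein metric is $\hat\ell^2ds_3^2$, where $ds_3^2$ is their warped BTZ metric. At fixed $\hat\ell$, all four parameters thus label solutions of a single three-dimensional action. The only change to the six-dimensional solutions is the constant rescaling above, which is trivial at $T_+=0$.

\section{Conclusions}

We have reduced the bosonic perturbations of the type IIB Schr\"odinger vacua to one radial equation and one explicit Hermitian operator. The truncated spectrum turns out to be a poor guide to the presence of travelling waves. They occur in every deformed vacuum, and in the dipole background they occur at arbitrarily small momentum. A holographic dictionary for any of these backgrounds will have to account for them.

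Our analysis is classical and linear. It does not cover $\kappa=0$, where light-cone gauge is unavailable, or the fermions, which we expect to be paired with the bosons by supersymmetry. We have also not determined whether interactions turn the unbounded energy of the travelling waves into an actual decay. The matrix \eqref{three} is a natural starting point for this question, since at small $\kappa$ it describes a single operator just below the Breitenlohner-Freedman bound.

\appendix

\section{The torsionful connections}\label{app:conn}

The frame dual to $e^A$ is
\be
E_-=\p_v,\quad E_+=\rho\,\p_u+\big(2\lambda_1\lambda_2+\tfrac12\mu\rho^2\big)\p_v,\quad E_0=\p_y,\quad E_a=-2iL_a+2(\lambda_1-\lambda_2)\delta_{a3}\p_v ,
\ee
together with $E_m=\p_m$. With $b=4\lambda_1\lambda_2-\mu\rho^2$, the nonzero brackets are
\be
[E_0,E_+]=-2E_++bE_-,\qquad [E_a,E_b]=2\epsilon_{abc}\big(E_c-2(\lambda_1-\lambda_2)\delta_{c3}E_-\big).
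\ee
Let $\Gamma_{MBC}=g(\nabla_ME_B,E_C)$, which is antisymmetric in $B,C$. The Koszul formula gives
\be
\begin{gathered}
\Gamma_{+0-}=\Gamma_{-0+}=-\Gamma_{0+-}=1,\qquad \Gamma_{abc}=\epsilon_{abc},\qquad \Gamma_{+0+}=-b,\\
\Gamma_{+12}=\Gamma_{21+}=-\Gamma_{12+}=2(\lambda_1-\lambda_2).
\end{gathered}\label{LC}
\ee
The connections $\nabla^\pm$ have coefficients $\Gamma^\pm=\Gamma\pm\frac12H$. Apart from $\Gamma^\pm_{ik+}$ and $\Gamma^\pm_{+0+}$, whose values will not be needed, the nonzero ones are
\begin{align}
&\Gamma^-_{-0+}=2, &&\Gamma^-_{abc}=2\epsilon_{abc}, &&\Gamma^-_{+12}=-2\lambda_2, &&\Gamma^-_{+03}=2\lambda_2,\\
&\Gamma^+_{0+-}=-2, &&\Gamma^+_{+0-}=2, &&\Gamma^+_{+12}=4\lambda_1-2\lambda_2, &&\Gamma^+_{+03}=-2\lambda_2 .
\end{align}
On covectors, $(\nabla^\pm_Ma)_B=E_Ma_B-\Gamma^\pm_{MBC}a^C$. We will use three consequences.

First, $\Gamma^+_{-BC}=0$, so $\nabla^+_-=i\kappa$ on our modes.

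Second, $E_-$ is parallel for $\nabla^-$. This connection therefore preserves the conditions $a_-=0$ on covectors and $\gamma^+\chi=0$ on spinors. On the components $a_i$, and on such spinors, it acts as
\be
D_-=i\kappa,\qquad D_0=\p_y,\qquad D_\alpha=-2iP_\alpha,\qquad D_+=E_++2i\lambda_2\tau_3 . \label{Dtr}
\ee
Since $(\p_y+1)^2=4\rho^2\p_\rho^2+1$, it follows that
\be
2i\kappa D_++(\p_y+1)^2=\mathcal R-4(x_1x_2+x_2\tau_3), \label{R}
\ee
where $\mathcal R-4\M$ is the operator in \eqref{master}.

Third, the connection one-form of $D$ is $-2ie^aS_a+2i\lambda_2e^+\tau_3$. Its first term is flat and $de^+=2e^0\wedge e^+$, so the curvature of $D$ has only $e^+\wedge e^i$ components.

\section{Reduction of the NS-NS equations}\label{app:ns}

\case{The linearized equations}
The background has no Ramond-Ramond fields, so the two bosonic sectors decouple at linear order. In string frame, set
\be
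\Psi_{AB}=\delta g_{AB}-\delta B_{AB},\qquad \varphi=g^{AB}\delta g_{AB}-4\,\delta\Phi .
\ee
Let $\D$ act as $\nabla^-$ on the first index and as $\nabla^+$ on the second, and define $V_B=\D^A\Psi_{AB}$ and $\tilde V_A=\D^B\Psi_{AB}$. Around any solution with constant dilaton, the linearized equations are
\begin{align}
\E_{AB}&\equiv\D^2\Psi_{AB}+2R^-_{BDCA}\Psi^{CD}-\nabla^+_AV_B-\nabla^-_B\tilde V_A+\nabla^+_A\nabla_B\varphi=0,\label{EAB}\\
\E&\equiv\tfrac12\nabla^A(V_A+\tilde V_A)-\Box\varphi=0 .
\end{align}
Here $R^-$ is the curvature of $\nabla^-$, with the two-form indices written first. We take these equations from Theorem 1.1 of \cite{Lee} and the formula given there for the variation of the dilaton, using $R^+_{CABD}=R^-_{BDCA}$. They are local tensor identities and hold in any signature. Their double field theory form appears in \cite{KMMP,HM}.

The gauge transformations are
\be
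\delta\Psi_{AB}=\nabla^+_A\xi_B+\nabla^-_B\tilde\xi_A,\qquad \delta\varphi=\nabla^A(\xi_A+\tilde\xi_A),
\ee
and the associated Bianchi identities read
\be
\D^A\E_{AB}=-\nabla_B\E,\qquad \D^B\E_{AB}=-\nabla_A\E . \label{bianchi}
\ee

\case{Gauge fixing}
The parameters $\xi=-\tilde\xi=d\zeta$ act trivially, and we use them to set $\tilde\xi_-=0$. Then $\delta\Psi_{-B}=i\kappa\xi_B$, so a unique $\xi$ sets $\Psi_{-B}=0$. The remaining parameters act as $\delta\Psi_{i-}=i\kappa\tilde\xi_i$ and $\delta\Psi_{+-}=i\kappa\tilde\xi_++2\tilde\xi_0$. Hence the conditions
\be
\Psi_{-B}=\Psi_{A-}=0
\ee
can always be reached and fix the gauge completely.

In this gauge the curvature term in \eqref{EAB} vanishes for $A=-$, because $E_-$ is parallel. For $A=i$ only transverse $C$ contributes, so the term involves the curvature of $D$. One of $B,D$ must then be $+$. Since $\Psi^{k+}=\Psi_{k-}=0$, the term vanishes unless $B=+$.

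\case{The constraints}
As $\D$ preserves the condition $\Psi_{-B}=0$, we have $\tilde V_-=0$ and
\be
\E_{-B}=-i\kappa(V_B-E_B\varphi),\qquad V_B=i\kappa\Psi_{+B}+2\Psi_{0B}+(\D_i\Psi)_{iB}.
\ee
The last term involves only components whose first index is transverse, and $V_-$ vanishes identically. Thus $\E_{-B}=0$ is equivalent to $\varphi=0$ and $V_B=0$, and the latter determines $\Psi_{+B}$ algebraically.

Now write $a_B$ for $\Psi_{iB}$, suppressing the transverse first index, on which $D$ acts. Appendix \ref{app:conn} gives
\be
\begin{gathered}
\D_-a=i\kappa a,\qquad (\D_na)_-=0,\qquad (\D_na)_k=D_na_k,\\
(\D_+a)_-=2a_0,\qquad (\D_+a)_k=D_+a_k-\Gamma^+_{+kn}a_n-2\delta_{k0}a_+ .
\end{gathered}
\ee
From \eqref{LC}, $\D^2=\D_+\D_-+\D_-\D_++\D_n\D_n+2\D_0$. Therefore
\be
\E_{i-}=i\kappa(4a_0-\tilde V),\qquad \tilde V=i\kappa a_++2a_0+D_na_n .
\ee
The equation $\E_{i-}=0$ sets $\tilde V=4a_0$ and fixes $i\kappa a_+=2a_0-D_na_n$.

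\case{The dynamical equation}
Using the constraints, the transverse components of \eqref{EAB} become
\be
\big(2i\kappa D_++\p_y^2+2\p_y+D_\alpha D_\alpha\big)a_k-2i\kappa\Gamma^+_{+kn}a_n-4\delta_{k0}(2a_0-D_na_n)-4D_ka_0=0 .
\ee
The radial derivatives cancel between the last two terms. By \eqref{Dtr} and \eqref{R}, the equation takes the form $(\mathcal R-4\M)a=0$ with
\be
\M=P_\alpha P_\alpha+\tfrac14+x_1x_2+x_2\tau_3+2\Pi_0-2P_\alpha\bar K_\alpha+\tfrac{i\kappa}{2}\,\Gamma^+_{+\,\cdot\,\cdot}\,.
\ee
The last matrix equals $-(2x_1-x_2)\bar S_3+x_2\bar K_3=-x_1\bt_3-x_-\bt'_3$, which gives \eqref{Mfull}.

Conversely, take a solution $\Psi_{ik}$ of \eqref{master}, set $\varphi=0$, and define $\Psi_{i+}$ and $\Psi_{+B}$ by the constraints. Then $\E_{-B}=\E_{i-}=\E_{ik}=0$. The second identity in \eqref{bianchi} gives $i\kappa\E=0$ for $A=-$, and then $i\kappa\E_{i+}=0$ for $A=i$. The first identity finally gives $i\kappa\E_{+B}=0$. All the field equations are thus satisfied.

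\section{Reduction of the Ramond-Ramond equations}\label{app:rr}

The field strengths form a self-dual odd polyform $F$ obeying $d_HF=0$, where $d_H=d+H\wedge$. They determine the potentials up to gauge transformations. Indeed, $\{d_H,\iota_{E_-}\}=i\kappa+(\iota_{E_-}H)\wedge$ is invertible, so $d_H$ has no cohomology at $\kappa\neq0$.

We treat $F$ as a bispinor, in the standard way \cite{CSW}. The operators $\gamma^A=e^A\!\wedge{}+\iota^A$ and $\bg^A=-i(e^A\!\wedge{}-\iota^A)$ generate two anticommuting Clifford algebras, and $F$ has definite chirality for both. Substituting $e^A\wedge=\frac12(\gamma^A+i\bg^A)$ gives $2d_H=\Ds+i\bar\Ds$, with
\be
\begin{aligned}
\Ds&=\gamma^M\big(\nabla_M-\tfrac18H_{MBC}\bg^{BC}\big)+\tfrac1{24}H_{ABC}\gamma^{ABC},\\
\bar\Ds&=\bg^M\big(\nabla_M+\tfrac18H_{MBC}\gamma^{BC}\big)-\tfrac1{24}H_{ABC}\bg^{ABC}.
\end{aligned}
\ee
Only $\Ds$ reverses the unbarred chirality. Separating chiralities, the field equation becomes $\Ds F=\bar\Ds F=0$, while $d_H^2=0$ gives $\Ds^2=\bar\Ds^2$ and $\{\Ds,\bar\Ds\}=0$.

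Inserting \eqref{bg} and \eqref{LC}, we find
\be
\begin{aligned}
\Ds&=\gamma^M\hat\nabla^+_M+\gamma^0-2\gamma^{123}+\gamma^+\big((2\lambda_1-\lambda_2)\gamma^{12}-\lambda_2\gamma^{03}\big),\\
\bar\Ds&=\bg^M\hat\nabla^-_M+\bg^0+\bg^{0+-}-\bg^{123}-2i\lambda_2\,\bg^+\bt_3 .
\end{aligned}
\ee
Here $\hat\nabla^+$ acts only on the barred spinor index and $\hat\nabla^-$ only on the unbarred one. Appendix \ref{app:conn} then implies
\be
\{\gamma^+,\Ds\}=2i\kappa,\qquad \{\gamma^+,\bar\Ds\}=0 .
\ee
If $F$ is a solution, then $\chi=\gamma^+F$ obeys $\gamma^+\chi=\bar\Ds\chi=0$, and $F=\Ds\chi/2i\kappa$. Conversely, for any such $\chi$ this formula defines an $F$ with $\gamma^+F=\chi$. It is a solution because $\Ds^2\chi=\bar\Ds^2\chi=0$ and $\bar\Ds\Ds\chi=-\Ds\bar\Ds\chi=0$.

It remains to solve $\bar\Ds\chi=0$, in which $\hat\nabla^-$ reduces to $D$. Split $\chi=\Psi+\Psi'$ with $\bg^-\Psi=\bg^+\Psi'=0$. Then $\bg^{+-}$ equals $-1$ on $\Psi$ and $+1$ on $\Psi'$, and $\Psi$ takes values in $8_s\otimes8_s$. With $Y=\bg^\alpha D_\alpha-\bg^{123}$, the two components of the equation are
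\be
i\kappa\,\bg^-\Psi'+(\bg^0\p_y+Y)\Psi=0,\qquad \bg^+(D_+-2i\lambda_2\bt_3)\Psi+\big(\bg^0(\p_y+2)+Y\big)\Psi'=0 .
\ee
The first determines $\Psi'$. We multiply the second by $i\kappa\bg^-$, which is injective on that component, and eliminate $\Psi'$. Since $Y$ anticommutes with $\bg^0$, the result is
\be
\Big[2i\kappa(D_+-2i\lambda_2\bt_3)+(\p_y+1)^2-(\bg^0Y-1)^2\Big]\Psi=0 .
\ee
Now $\frac12(\bg^0Y-1)=2P_\alpha\bar K_\alpha-\bar c$. By \eqref{R}, this is the master equation with
\be
\M=(2P_\alpha\bar K_\alpha-\bar c)^2+x_1x_2+x_2\tau_3-x_2\bt_3 .
\ee
The Clifford algebra, together with $[P_a,P_b]=i\epsilon_{abc}(P_c+x_-\delta_{c3})$, gives
\be
(2P_\alpha\bar K_\alpha)^2=P_\alpha P_\alpha-2P_a\bar S_a-2x_-\bar S_3,\qquad \{2P_\alpha\bar K_\alpha,\bar c\}=2P_\alpha\bar K_\alpha-2P_a\bar S_a .
\ee
Using $\bar c^{\,2}=\bar c$ and $2\bar S_3=\bt_3+\bt'_3$, we arrive again at \eqref{Mfull}.

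\section{The truncated sector}\label{app:sing}

For $l=0$ we have $\vec I=\frac12(\vec\tau\,'+\vec\tau+\vec\bt)$, and the six states with $M=0$ have two of the four spins up. Label three of them by the spin $s\in\{\tau',\tau,\bt\}$ that is up together with $\bt'$. The other three are obtained by flipping all spins.

Let $\mathsf P$ denote the exchange of two spins. From \eqref{Malt}, with $-2I_3=\bt'_3$,
\be
\M-X^2-\tfrac94=\sum_{s<s'}\mathsf P_{ss'}-\sum_s\mathsf P_{s\bt'}+x_2\tau_3-x_1\bt_3+x_-\bt'_3 .
\ee
In the basis of states even and odd under the flip, this matrix is
\be
\begin{pmatrix}0&\mathsf B\\ \mathsf B&2(\mathsf U-1)\end{pmatrix},\qquad \mathsf B=2\,\mathrm{diag}(x_-,\,x_1,\,-x_2),
\ee
where $\mathsf U$ is the $3\times3$ matrix with all entries equal to one. Its characteristic polynomial is $\det(w-\mathsf B^2-2t\,\mathsf U)$, with $w=t^2+2t$.

The elementary symmetric functions of $\mathsf B^2$ are $8X^2$, $16X^4$ and $64(x_1x_2x_-)^2$. Since $\mathsf U$ has rank one, the polynomial equals
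\be
w(w-4X^2)^2-2t\,(w-4X^2)(3w-4X^2)-64(x_1x_2x_-)^2 .
\ee
Factoring $t^2(w-4X^2)$ out of the first two terms gives \eqref{sextic}.

\end{document}
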